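# Background fields and mobile self-dual Skyrmions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a fixed background field can make Skyrmions self-dual without fixing their position, which answers a question of Naya and Oles. We first prove that positive dielectric tensors and minimally coupled chiral gauge fields cannot achieve this: whenever such backgrounds respect $U\to-U$, self-dual Skyrmions are pinned and at most two baryon numbers occur. We then couple the minimal Skyrme model to a background connection of the conformal group of the target and determine the complete self-dual sector. Suitable backgrounds give a freely moving Skyrmion, multi-Skyrmion scattering and Skyrmion–antiSkyrmion annihilation. One background supports self-dual solutions of every charge $B\ge0$. The same fields are self-dual in a purely axial gauge background if the Dirichlet term is traded for a coupling to the field strength.

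## I. Motivation

The geodesic description of a solitonic process requires a family of static solutions of equal energy [2]. In (1+1) dimensions a non-dynamical background field can supply such a family, even for a kink and an antikink [3,4].

Naya and Oles [1] began to extend this method to the minimal Skyrme model, whose solitons are not self-dual (BPS). Like Ferreira [5], they found backgrounds in which a Skyrmion saturates the topological bound. However, each of their backgrounds supports a single nonzero charge and fixes the baryon density, so the Skyrmion cannot move. They asked whether this holds for every background deformation, or whether a self-dual Skyrmion can travel freely between infinities, at least along a curve. As a possible tool they proposed a background gauge field, as used for magnetic Skyrmions [6,7].

To our knowledge the question has remained open. Queiruga's background metrics and field-dependent couplings make one charge self-dual at a time [8]. The dielectric Skyrme model has a mobile BPS Skyrmion, but only for $|B|=1$, and one of its coupling functions must vanish in the vacuum [9,10]. In [11] and [12] the additional fields vary together with the Skyrme field, so they are not fixed backgrounds.

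We give a two-part answer. In Sec. III we prove a pinning theorem for a class of deformations that includes all minimally coupled chiral gauge fields. The proof is topological, since these backgrounds need not fix the baryon density. In Sec. IV we show that pinning is nevertheless not a general feature. We construct backgrounds with mobile self-dual Skyrmions, keeping the original coefficients of the Dirichlet and Skyrme terms.

## II. The minimal Skyrme model

Write $U=\phi_0+i\vec\pi\cdot\vec\tau$ and $\phi=(\phi_0,\vec\pi)\in S^3\subset\mathbb R^4$. Let $e_0,\dots,e_3$ be the standard basis, so that the vacuum $U=1$ is $\phi=e_0$. Define the real $3\times3$ matrix $R$ by
$$\partial_iU\,U^{-1}=-i\tau_aR_{ai}.$$
Its columns $R_i$ are the vectors $\partial_i\phi$ in the right-invariant orthonormal frame. The cofactor matrix $\operatorname{cof}R$ has columns $R_2\times R_3$, $R_3\times R_1$, $R_1\times R_2$, and $R^T\operatorname{cof}R=(\det R)\,1$.

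For $U\to1$ at infinity, the static energy and the baryon number are
$$E=\int\big(|R|^2+|\operatorname{cof}R|^2\big)d^3x=\int|R-\operatorname{cof}R|^2d^3x+12\pi^2B,\qquad B=\frac1{2\pi^2}\int\det R\;d^3x. \tag{1}$$
Hence $E\ge12\pi^2B$ [13]. A nonconstant field attaining this bound would be an isometry, which is impossible on $\mathbb R^3$ [14].

Throughout, solutions are of class $C^2$. We write $\deg(U,W,p)$ for the Brouwer degree of $U$ on a bounded open set $W$ at a value $p\notin U(\partial W)$.

## III. Background fields and pinned Skyrmions

### A. Topological bound and Bogomolny equations

We introduce three real $3\times3$ matrices $\Lambda$, $H$ and $V$, which are prescribed smooth functions of $(x,U)$. The matrices $\Lambda$ and $H$ are symmetric and positive definite at each point, with no uniformity required at infinity. Set
$$X=R+V(x,U),\qquad E=\int\Big(|HX\Lambda-\operatorname{cof}X|^2+6\det R\Big)d^3x. \tag{2}$$
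For every field with integrable baryon density, $E\ge12\pi^2B$. Equality holds exactly when
$$HX\Lambda=\operatorname{cof}X. \tag{3}$$
For $H=1$ the energy reads
$$E=\int\Big(|X\Lambda|^2+|\operatorname{cof}X|^2-2\operatorname{tr}\Lambda\,\det X+6\det R\Big)d^3x. \tag{4}$$

This class contains the following cases.

* The choice $V=0$, $H=1$, $\Lambda=1+\Omega(x)$ gives the model of [1]. There the functions $\Omega_i$ are attached to the strain eigenvalues, whereas we treat $\Omega$ as a tensor with prescribed axes. The two agree for isotropic backgrounds, and on fields whose strain is diagonal in those axes.
* The choice $V=0$, $\Lambda=1$, $H=H(x)$ gives the self-duality equation of [5,11] with their matrix field held fixed.
* A chiral gauge field, $D_iU=\partial_iU+A_i^LU-UA_i^R$, gives $-i\tau_aV_{ai}=A_i^L-UA_i^RU^{-1}$. This is the minimal coupling used for magnetic Skyrmions in [7].

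Multiplying (3) by $X^T$ gives $X^THX\Lambda=(\det X)\,1$. If $\det X=0$, positivity forces $X=0$. Otherwise, taking determinants gives $\det X=\det H\det\Lambda$. The pointwise solutions of (3) are therefore
$$\text{(I)}\quad X=0,\qquad\qquad\text{(II)}\quad X=S\,O\,Q,\quad O\in SO(3), \tag{5}$$
where $S=H^{-1/2}$ and $Q=(\det H\det\Lambda)^{1/2}\Lambda^{-1/2}$.

Since $\det X$ is continuous, a solution lies on the same *branch*, (I) or (II), everywhere. So does a family of solutions that is continuous in $C^1_{\rm loc}$.

### B. Size of the moduli space

No condition at infinity is used in this subsection or the next. We first adapt the classical proof of the rigidity of isometries.

**Proposition 1.** *A solution on branch (I) is determined by the value of $U$ at one point. A solution on branch (II) is determined by the values of $U$ and $O$ at one point.*

*Proof.* On branch (I), $R=-V(x,U)$ is an ordinary differential equation along every path.

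On branch (II) the columns of $X$ obey $X_i^THX_j=(Q^2)_{ij}$. Put $t_{kij}=(\partial_kX_i)^THX_j$. Differentiating the constraint shows that $s_{kij}=t_{kij}+t_{kji}$ is a smooth function of $(x,U,X)$. By the Maurer–Cartan equation, $\partial_kR_i-\partial_iR_k$ is quadratic in $R$, so $u_{kij}=t_{kij}-t_{ikj}$ is also such a function. Now
$$2t_{kij}=s_{kij}+s_{ijk}-s_{jki}+u_{kij}-u_{kji}-u_{ijk}.$$
As $HX$ is invertible, $\partial_kX$ is a smooth function of $(x,U,X)$. Thus $(U,X)$ obeys a first-order ordinary differential equation along every path. ∎

The self-dual sector of (2) therefore has at most six parameters, whatever the charge.

### C. Coincidences of two solutions

The next result rests on the fact that a rotation of three-dimensional space has an axis.

**Lemma 2.** *Let $U_1,U_2$ solve (3) on the same branch, and let $U_1\ne U_2$ on the boundary of a nonempty bounded open set $W$. Then $\deg(U_1U_2^{-1},W,1)=0$.*

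*Proof.* The set $K=\{x\in W:U_1=U_2\}$ is compact, and $U_1\not\equiv U_2$. On branch (I), $K$ is empty by Proposition 1. We may therefore assume branch (II) and $K\ne\emptyset$.

Near $K$ write $U_1=e^{-iw\cdot\vec\tau}U_2$ with $w(x)\in\mathbb R^3$ small. The Jacobian matrix of $w$ is $\partial w=R^{(1)}-R^{(2)}+\mathcal O(|w|)$. The backgrounds evaluated on $U_1$ and on $U_2$ also differ by $\mathcal O(|w|)$. Hence (5) gives
$$\partial w=S\,O_2\,(\hat O-1)\,Q+\mathcal O(|w|),\qquad \hat O=O_2^{-1}O_1, \tag{6}$$
with $S$ and $Q$ evaluated on $U_2$.

By Proposition 1, $\hat O\ne1$ on $K$, and hence near $K$. So $\hat O$ has a unique axis, spanned locally by a $C^1$ unit vector $\nu$. Put $v=Q^{-1}\nu$ and $m=SO_2\nu$. The matrix $\hat O-1$ has kernel $\mathbb R\nu$ and image $\nu^\perp$. Thus, at points of $K$,
$$\ker\partial w=\mathbb Rv,\qquad m\notin\operatorname{im}\partial w. \tag{7}$$

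*The set $K$ is a finite union of circles.* Along an integral curve of $v$, equation (6) gives $|\dot w|\le C|w|$. By Gronwall's inequality, an integral curve through a point of $K$ stays in $K$. On the other hand, $\partial w$ has rank two on $K$, so by the implicit function theorem $K$ lies locally in a single $C^1$ arc.

Hence $K$ is a compact one-manifold without boundary, tangent to $v$. Orienting its components fixes the sign of $\nu$ along $K$. Then $m$ is a continuous nonvanishing vector field on $K$, which we extend continuously to a neighbourhood.

*The zeros of $w$ can be removed.* We claim that for some $\delta>0$,
$$w(x)+\epsilon\,m(x)\ne0\quad\text{whenever }\epsilon>0\text{ and }\operatorname{dist}(x,K)\le\delta. \tag{8}$$
Otherwise there are points $x_j\to y\in K$ with $w(x_j)=-\epsilon_jm(x_j)$ and $\epsilon_j>0$. For large $j$ these points are not in $K$, because $m\neq0$. Let $y_j$ be a nearest point of $K$ to $x_j$, and put $d_j=|x_j-y_j|$.

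Along a subsequence, $(x_j-y_j)/d_j$ tends to a unit vector $e\perp v(y)$. Therefore $w(x_j)/d_j\to\partial w(y)\,e$, which is a nonzero vector in $\operatorname{im}\partial w(y)$. This limit is also a multiple of $m(y)$, contradicting (7).

By excision, the degree may be computed on the $\delta$-neighbourhood of $K$, with $\delta$ small. There $w+\epsilon m$, $0\le\epsilon\le1$, is a homotopy without zeros on the boundary. By (8) it ends in a map with no zeros at all, so the degree vanishes. ∎

### D. Pinning by centre-symmetric backgrounds

Call the backgrounds *centre symmetric* if $\Lambda$, $H$ and $V$ take the same values at $U$ and $-U$. The three cases listed in Sec. III A, and all their combinations, have this property.

Define the *core* of a field as the set where $\phi_0\le0$. If the core does not meet $\partial W$, the baryon number contained in $W$ is $B_W=\deg(U,W,-1)$.

**Theorem 3.** *Let the backgrounds be centre symmetric, and let $U_1,U_2$ be solutions of (3) on the same branch that tend to $1$ at infinity.*

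*(a) They have the same baryon number.*

*(b) Suppose that the core of $U_1$ does not meet $\partial W$ and that $B_W(U_1)\ne0$. Then the cores of $U_1$ and $U_2$ intersect inside $W$.*

*Proof.* The current $R$ is unchanged under $U\to-U$, so $-U_2$ is a solution on the same branch. Applying Lemma 2 to $U_1$ and $-U_2$ gives
$$\deg(U_1U_2^{-1},W,-1)=0\quad\text{whenever }U_1\ne-U_2\text{ on }\partial W. \tag{9}$$
For a large ball, the left side is $B(U_1U_2^{-1})=B(U_1)-B(U_2)$. This proves (a).

For (b), let $L$ be the part of the core of $U_1$ inside $W$, which is compact. Suppose that $\operatorname{Tr}U_2>0$ on $L$. Shrink $W$ to a neighbourhood of $L$ such that $\operatorname{Tr}U_2>0$ on $\overline W$. This does not change $B_W(U_1)$.

Contract $U_2$ to $1$ along geodesics in the hemisphere $\operatorname{Tr}U>0$. On $\partial W$ the field $U_1$ lies in this open hemisphere too, so it is never antipodal to the contracted field. By homotopy invariance, the left side of (9) equals $B_W(U_1)\neq0$, a contradiction. ∎

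Theorem 3 has three consequences for centre-symmetric backgrounds.

* At most two baryon numbers are self-dual, one for each branch. The isotropic background of [1] attains this, with $B=0$ and $B=1$.
* No sequence of self-dual solutions with $B\ne0$ can have cores that escape to infinity. Indeed, infinitely many of them would lie on one branch, contradicting (b).
* No continuous family of self-dual solutions can join a Skyrmion–antiSkyrmion pair with separate cores to a field with empty core.

In particular, minimal coupling to a chiral gauge field cannot free the Skyrmion.

## IV. Background fields with mobile Skyrmions

### A. The model and its moduli space

We now give up centre symmetry. Choose a *seed*, by which we mean an orientation-preserving diffeomorphism $\phi_*:\mathbb R^3\to S^3\setminus\{e_0\}$ with $|\partial\phi_*(q)|=\mathcal O(|q|^{-2})$. It defines vector fields on the target by
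$$P_a(\phi_*(q))=\frac{\partial\phi_*}{\partial q^a},\qquad P_0(\phi_*(q))=q^a\frac{\partial\phi_*}{\partial q^a}.$$
They extend continuously by zero to the vacuum.

Next choose smooth functions $\mu:\mathbb R^3\to(0,\infty)$ and $Y:\mathbb R^3\to\mathbb R^3$ such that the background fields
$$\sigma_i^a=\mu\,\partial_iY^a,\qquad\sigma_i^0=\partial_i\ln\mu \tag{10}$$
are bounded. Let $X$ have the columns
$$D_i\phi=\partial_i\phi-\sigma_i^\alpha P_\alpha(\phi),\qquad\alpha=0,1,2,3, \tag{11}$$
and take $\Lambda=H=1$ in (4):
$$E=\int\Big(|X|^2+|\operatorname{cof}X|^2+6(\det R-\det X)\Big)d^3x\ \ge\ 12\pi^2B. \tag{12}$$
Both terms of the minimal model appear with their original coefficients, and $\sigma=0$ gives back (1).

Our main example is the *round seed*
$$\phi_*(q)=\Big(\frac{|q|^2-1}{|q|^2+1},\ \frac{2q}{|q|^2+1}\Big), \tag{13}$$
which is the self-dual hedgehog of [1,5,15]. Introduce
$$\Pi=1-\phi\phi^T,\qquad u\wedge v=uv^T-vu^T,\qquad T_a=e_a\wedge e_0.$$
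The $T_a$ are the axial generators. Differentiating (13) gives $P_a=\Pi e_a-T_a\phi$ and $P_0=\Pi e_0$, so that
$$D_i\phi=\partial_i\phi+A_i\phi-\Pi b_i,\qquad A_i=\sigma_i^aT_a,\quad b_i=\sigma_i^\alpha e_\alpha. \tag{14}$$
This is a smooth connection of the conformal group $SO(4,1)$ of the target. Its compact part $A_i$ is an axial gauge field. Its non-compact part $b_i$ breaks centre symmetry.

**Theorem 4.** *For any seed and any bounded background (10), the solutions of the Bogomolny equation $X=\operatorname{cof}X$ that tend to the vacuum at infinity are exactly the vacuum itself and the fields*
$$\phi_c(x)=\phi_*\big(\mu(x)\,(Y(x)-c)\big), \tag{15}$$
*where $c\in\mathbb R^3$ is any point such that $\mu|Y-c|\to\infty$ as $|x|\to\infty$. If $c$ is a regular value of $Y$, then*
$$B(\phi_c)=\sum_{Y(x)=c}\operatorname{sign}\det\partial Y(x). \tag{16}$$

*Proof.* The alternative (5) needs only continuity of $V$, so it applies here.

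Suppose that a solution lies on branch (II), so that $X\in SO(3)$. Since $\sigma$ is bounded and $\phi\to e_0$, we have $V\to0$ at infinity. The singular values of $R=X-V$ then tend to $1$. Hence $|\nabla\pi_1|\ge\frac14$ outside some ball.

Take a ball of radius $\ell>24$ and centre $x_0$ in that exterior region. Because $|\pi_1|\le1$, the function $\pi_1-3|x-x_0|^2/\ell^2$ has an interior maximum on this ball. There $|\nabla\pi_1|\le6/\ell<\frac14$, a contradiction. So branch (II) is empty.

Branch (I) is the equation $D_i\phi=0$, which the vacuum solves. For any other solution, write $\phi=\phi_*(q(x))$ on a component of $\{\phi\ne e_0\}$. Then
$$D_i\phi=\mu\,\partial_i\big(q^a/\mu-Y^a\big)P_a.$$
The three vectors $P_a$ are independent, so $q=\mu(Y-c)$ with $c$ constant. This expression stays finite at any boundary point of the component, where $\phi$ would have to equal $e_0$. The component therefore has no boundary and is all of $\mathbb R^3$.

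Conversely, (15) solves $D_i\phi=0$, and it tends to $e_0$ exactly when $|q|\to\infty$. Counting the preimages of $\phi_*(0)$ gives (16). ∎

In all the examples below, $\partial q$ is bounded and $|q|$ grows at least linearly. Every term in (12) then converges absolutely, and $E=12\pi^2B$.

To discuss slow motion we use the Skyrme kinetic energy with $\partial_i$ replaced by $D_i$,
$$E_{\rm kin}=\int\Big(|\dot\phi|^2+\sum_i|\dot\phi\times D_i\phi|^2\Big)d^3x.$$
The second term vanishes on (15). For the round seed and $\mu=1$, the moduli space metric is therefore conformally flat:
$$ds^2=M(c)\,dc\cdot dc,\qquad M(c)=\int\frac{4\,d^3x}{(1+|Y(x)-c|^2)^2}. \tag{17}$$

### B. A free charge one Skyrmion

Take $\mu=1$ and $Y=\kappa x$ with $\kappa>0$. The background $\sigma_i^a=\kappa\delta_i^a$ is constant and may be arbitrarily weak. The self-dual sector consists of the vacuum and
$$\phi=\phi_*\big(\kappa(x-x_0)\big),\qquad x_0\in\mathbb R^3,\qquad E=12\pi^2.$$
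The Skyrmion thus moves freely in all three directions. For the round seed $M=4\pi^2/\kappa^3$, and
$$|X|^2=|\partial\phi|^2-2\kappa\big[(1-\phi_0)\nabla\cdot\vec\pi+\vec\pi\cdot\nabla\phi_0\big]+3\kappa^2(1-\phi_0)^2. \tag{18}$$
The added terms are a Dzyaloshinskii–Moriya interaction and a potential, both at least cubic in the pion field. In fact $P_a=\mathcal O(|\vec\pi|^2)$ near the vacuum, so the quadratic part of (12) is that of the undeformed model.

Any smooth hedgehog whose profile obeys $\xi(0)=\pi$, $\xi(\infty)=0$, $\xi'<0$ and $\xi'=\mathcal O(r^{-2})$ is also a seed. The known numerical profile of the $B=1$ Skyrmion of (1) has these properties [2]. Granting them, the choice $Y=x$ makes that Skyrmion and all its translates self-dual with unchanged profile. Nothing else in this paper relies on this remark.

From now on we use the round seed.

### C. Higher charge Skyrmions

Let $\zeta=x_1+ix_2$, $\mu=1$ and
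$$Y=\big(\zeta^N(1+|\zeta|^2)^{(1-N)/2},\ x_3\big)\in\mathbb C\times\mathbb R,\qquad N\ge2.$$
The modulus of the first component increases from $0$ to $\infty$ with $|\zeta|$, and $\partial Y$ is bounded. Every $c\in\mathbb R^3$ is allowed, and (16) gives $B=N$.

For $c_1+ic_2\ne0$ the points where $U=-1$ form a regular $N$-gon, whose radius grows without bound with $|c_1+ic_2|$. By symmetry, $M$ depends only on $|c_1+ic_2|$, so the $c_1$ axis is a geodesic. Along it the $N$ Skyrmions come in from infinity, merge, and leave along a polygon rotated by $\pi/N$. For $N=2$ this is right-angle scattering.

### D. Skyrmion–antiSkyrmion annihilation

Let $\mu=1$ and
$$Y=\big(x_1,\ x_2,\ \sqrt{1+x_3^2}\,\big).$$
Again every $c$ is allowed, and now $B=E=0$. For $c_3>1$ we have $U=-1$ at the two points
$$x=\Big(c_1,\ c_2,\ \pm\sqrt{c_3^2-1}\Big),$$
with local degrees $\pm1$. As $c_3\to+\infty$, the field near these points approaches the round Skyrmion and its mirror image. The points merge at $c_3=1$, and $\phi_c\to e_0$ uniformly as $c_3\to-\infty$.

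Integrating (17) over $x_1$ and $x_2$ gives
$$M=4\pi\int_{-\infty}^\infty\frac{dz}{1+(\sqrt{1+z^2}-c_3)^2}.$$
This tends to $8\pi^2$, twice the value for one Skyrmion, as $c_3\to+\infty$. The lines parallel to the $c_3$ axis are geodesics, each running from an infinitely separated pair to the vacuum. This is the self-dual annihilation process that motivated [1].

### E. All charges in one background

Take $\mu=\sqrt{1+|x|^2}$, so that $y=x/\mu$ ranges over the open unit ball. Put $Y(x)=\Phi(y)$, where
$$\Phi(y)=\big(e^{-\omega},\ y_3\big)\in\mathbb C\times\mathbb R,\qquad\omega=(1-\eta)^{-1/2},\qquad\eta=y_1+iy_2. \tag{19}$$
The principal branch $\eta\mapsto\omega$ maps the unit disc bijectively onto the region $\operatorname{Re}\omega>0$, $\operatorname{Re}\omega^2>\frac12$. There $|\omega|\le\sqrt2\operatorname{Re}\omega$, so the derivative
$$\frac{d}{d\eta}e^{-\omega}=-\tfrac12\,\omega^3e^{-\omega}$$
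is bounded and nowhere zero. Thus $\Phi$ preserves orientation and extends to a Lipschitz map of the closed ball, with $e^{-\omega}=0$ at $\eta=1$. Since $\partial y=\mathcal O(1/\mu)$, the background (10) is smooth and bounded.

If $c\notin\Phi(S^2)$, then $\mu|Y-c|$ grows linearly and $c$ is allowed. If $c=\Phi(\hat n)$ with $|\hat n|=1$, then on the ray $x=r\hat n$ we have $\mu|Y-c|\le C(\mu-r)\to0$, and $c$ is not allowed. Apart from the vacuum, the moduli space is therefore exactly the open set $\mathbb R^3\setminus\Phi(S^2)$. The charge is locally constant on it.

For an integer $N\ge0$ choose
$$c=\big(e^{-t-i\pi/2},\,0\big),\qquad t=\sqrt{N^2\pi^2+\tfrac12}.$$
Its preimages under $\Phi$ have $y_3=0$ and $\omega=t+i(\frac\pi2+2\pi k)$, $k\in\mathbb Z$. They are subject to $\operatorname{Re}\omega^2>\frac12$, that is,
$$\big|\tfrac\pi2+2\pi k\big|<N\pi.$$
The left side takes each of the values $\frac\pi2,\frac{3\pi}2,\frac{5\pi}2,\dots$ exactly once. It never equals $N\pi$, so $c\notin\Phi(S^2)$. There are exactly $N$ preimages, and (16) gives $B=N$.

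Hence *the single background (19) supports a three-dimensional moduli space of self-dual solutions in every sector $B\ge0$.*

### F. A purely axial gauge field

The field $b_i$ can be removed if the gauge field is coupled non-minimally. For $A_i\in so(4)$ let $\nabla_i=\partial_i+A_i$ and $F_{ij}=[\nabla_i,\nabla_j]$. Define
$$\mathcal F_{ij}=\nabla_i\phi\wedge\nabla_j\phi+\Pi F_{ij}\Pi,\qquad\tilde E=\int\Big(\tfrac14\sum_{i,j}|\mathcal F_{ij}|^2+6\det R\Big)d^3x\ \ge\ 12\pi^2B. \tag{20}$$
Here $\mathcal F$ is the curvature of the connection $\Pi\nabla$ on $\phi^\perp$, which is the composite vector field of hidden local symmetry [16]. For $A=0$ the first term is the Skyrme term, and (20) is the model of [1] at its asymptotic value $\Omega=-1$.

**Theorem 5.** *For the axial field $A_i=\sigma_i^aT_a$, all the solutions of Theorem 4 with the round seed obey the Bogomolny equation $\mathcal F_{ij}=0$. For $A_i=\kappa T_i$ with $\kappa>0$, there are no other solutions tending to the vacuum at infinity.*

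*Proof.* From (10), $\partial_i\sigma_j^a-\partial_j\sigma_i^a=\sigma_i^0\sigma_j^a-\sigma_j^0\sigma_i^a$. Together with $[T_a,T_b]=-e_a\wedge e_b$, this gives $F_{ij}=-b_i\wedge b_j$. Hence
$$\mathcal F_{ij}=\nabla_i\phi\wedge\nabla_j\phi-\Pi b_i\wedge\Pi b_j. \tag{21}$$
By (14), $D_i\phi=0$ means $\nabla_i\phi=\Pi b_i$, which proves the first statement.

Now let $b_i=\kappa e_i$ and $\mathcal F=0$. The vectors $\Pi e_i$ have Gram determinant $\phi_0^2$, and an invertible $3\times3$ matrix is determined up to sign by its cofactor matrix. So
$$\nabla_i\phi=\pm\kappa\,\Pi e_i,$$
with a constant sign on each component of $\{\phi_0\ne0\}$.

Consider the unbounded component of $\{\phi_0>0\}$. The minus sign would give $\partial_1\pi_1\to-2\kappa$ at infinity, which is impossible for a bounded function. Thus $D_i\phi=0$ there. As in Theorem 4, on this component either $\phi=e_0$ or $\phi=\phi_*(\kappa x-c)$.

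In the first case the component is closed, so it is all of $\mathbb R^3$. In the second it is the whole exterior of the sphere $|\kappa x-c|=1$. On that sphere $\phi_0$ vanishes with nonzero normal derivative, so $\phi_0<0$ just inside it. Continuity of $\nabla\phi$ selects the plus sign there, and continuity of $\phi$ selects the same $c$. The formula therefore extends over the whole interior. ∎

All the families of Secs. IV B–E are thus self-dual in an ordinary chiral gauge background. This does not contradict Theorem 3, because $\mathcal F=0$ is not of the form (3). The map $\phi\to-\phi$ now exchanges the two signs in $\nabla_i\phi=\pm\Pi b_i$, whereas it preserved each branch of (5).

### G. Relation with other self-dual Skyrmions

The substitution $x\to Y(x)$ is the three-dimensional counterpart of the change of coordinate that solves the kink models of [4]. Equation (18) is the counterpart of the critically coupled chiral magnet [6]. Skyrmions on $\mathbb R^3$ with an $S^3$ target and a Dzyaloshinskii–Moriya term were studied numerically in [17].

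The dielectric model, with $\Lambda\propto1-\phi_0$ [1,9], also breaks centre symmetry, but it degenerates in the vacuum. Large moduli spaces are known in the BPS Skyrme model [18], in its impurity deformation [1], and in the BPS submodels of [19]. Those models omit all or part of the Dirichlet and Skyrme terms, while (12) retains both in full.

Cork and Harland [12] obtained Bogomolny equations containing a field strength, for dynamical $U(1)$ and $SU(2)$ gauge fields. The background in (20) is fixed and axial.

## V. Summary

The immobility found in [1] is not a general property of background deformations of the Skyrme model. It does hold for every centre-symmetric background in the class (2), including all minimally coupled chiral gauge fields. A conformal background connection removes it while leaving the Dirichlet and Skyrme coefficients unchanged. The resulting self-dual sector is known completely, and it realises free translation, multi-Skyrmion scattering, annihilation, and all non-negative charges in one background.

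Some limitations remain. The mobile backgrounds do not decay at infinity. As in [1], the bound is $12\pi^2B$ rather than $12\pi^2|B|$. The moduli spaces have three parameters, so the constituents move collectively and have no free isospin orientation. By Proposition 1, no model of the form (2) can have more than six parameters, so independent motion of many self-dual Skyrmions requires a different Bogomolny equation. For the model (20), we have classified the solutions only in the constant background.
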